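\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{heightthm}{The Height Theorem}
\newtheorem*{mainthm}{The Main Theorem}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ci}{\mathcal I}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\cx}{\mathcal X}
\newcommand{\rr}{\mathbf R}
\newcommand{\zz}{\mathbf Z}
\newcommand{\ha}{\hat A}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\geps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand{\gs}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\In}{\operatorname{In}}
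\newcommand{\tp}{\operatorname{top}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\cat}{\operatorname{CAT}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\swedge}{\mathop{\widetilde{\bigvee}}}
\numberwithin{equation}{section}

\begin{document}
\title{One-point compactifications of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homotopy type of the one-point compactification of the standard realization of any locally finite building, as well as its connectivity at infinity. We also extend the known formula for its compactly supported cohomology to buildings of arbitrary thickness.

\smallskip
\noindent
\textbf{AMS classification numbers}. Primary: 20F65\\
Secondary: 20E42, 20F55, 20J06, 55P15, 57M07.

\smallskip
\noindent
\textbf{Keywords}: Building, Coxeter group, shelling, topology at infinity.
\end{abstract}

\section*{Introduction}

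Let $\Phi$ be a building of type $(W,S)$, with $S$ finite, regarded as a set of chambers. Let $\cs$ be the poset of those $T\subseteq S$ which generate finite subgroups of $W$, and let $K$ be its geometric realization. For each $s\in S$ there is a subcomplex $K_s$ of $K$, and $K^U$ stands for $\bigcup_{s\in U}K_s$. Take a copy of $K$ for each chamber and glue the copies belonging to $s$-adjacent chambers along $K_s$. The result is the \emph{standard realization} $\cu(\Phi,K)$. It is contractible, and it is locally finite when $\Phi$ has finite thickness. Its topology at infinity is then shared by every group which acts on it properly and cocompactly.

The cohomological part of this topology is known. Borel and Serre \cite{bs} treated affine buildings, Davis \cite{d98} the case $\Phi=W$, and Davis, Dymara, Januszkiewicz and Okun \cite{ddjo} right-angled buildings. For all buildings of finite thickness, Davis, Dymara, Januszkiewicz, Meier and Okun \cite{ddjmo} proved that
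\begin{equation}\tag{$*$}\label{e:old}
H^*_c(\cu(\Phi,K))\cong\bigoplus_{T\in\cs}H^*(K,K^{S-T})\otimes\ha^T.
\end{equation}
Here the $\ha^T$ are summands of the group $A$ of finitely supported functions $\Phi\to\zz$. They are obtained from a vanishing theorem, and the problem of describing bases for them is left unsolved in \cite{ddjmo}. As far as we know, \eqref{e:old} remains the strongest general result; see \cite{cmw} for recent applications.

Less is known about homotopy. Coxeter groups are semistable at infinity \cite{mihalik}, and Davis and Meier \cite{dm} determined their connectivity at infinity. The same criterion is stated in \cite{dm} for locally finite buildings, but the argument for buildings contains an error (see \cite{dme,dymo}). Dymara and Osajda \cite[Corollary A.9]{dymo} gave a proof for Euclidean and hyperbolic buildings. We know of no proof in general.

We show that \eqref{e:old} comes from a decomposition of spaces, and we settle the other questions just mentioned. Everything rests on the following combinatorial result (proved as Theorem~\ref{t:height}), in which the thickness is unrestricted.

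\begin{heightthm}
For any building $\Phi$ there is a function $\eta:\Phi\to\{1,2,\dots\}$, the height, with the following properties.
\begin{enumerate}[\upshape (i)]
\item A set of chambers is bounded if and only if $\eta$ is bounded on it.
\item Each spherical residue has a unique highest chamber.
\item Let $\tau(\gf)$ be the set of $s\in S$ such that $\gf$ is the highest chamber of its $s$-panel. Then $\tau(\gf)\in\cs$, and $\gf$ is the highest chamber of its residue of type $\tau(\gf)$.
\end{enumerate}
\end{heightthm}

Bj\"orner \cite{bjorner} showed that a building can be shelled outwards from a chamber. The Height Theorem says that it can also be shelled inwards from infinity.

Put $\Phi^T:=\{\gf\in\Phi\mid\tau(\gf)=T\}$. Write $Y^+$ for the one-point compactification of $Y$. The \emph{shrinking wedge} $\swedge B_i$ of countably many pointed compact spaces is the one-point compactification of the disjoint union of the $B_i-\{*\}$. Our principal result is the following (proved as Theorem~\ref{t:main} and Proposition~\ref{p:mult}).

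\begin{mainthm}
If $\Phi$ has finite thickness and $W$ is infinite, there is a pointed homotopy equivalence
\[
\cu(\Phi,K)^+\ \simeq\ \swedge_{T\in\cs}\ \swedge_{\gf\in\Phi^T}K/K^{S-T}.
\]
Each $\Phi^T$ is nonempty, and each is infinite if $\Phi$ is thick.
\end{mainthm}

Reduced \v Cech cohomology turns this into \eqref{e:old}, with $\ha^T$ free on $\Phi^T$. The theorem appears to be new even for $\Phi=W$. For thick buildings it shows that the homotopy type of $\cu(\Phi,K)^+$ depends only on the poset $\cs$. For instance, in the situation of Borel and Serre one gets a shrinking wedge of spheres.

Finite thickness can be dropped from \eqref{e:old} if compact supports are replaced by bounded supports, both in cohomology and in the definition of $A$. The next statement combines Theorems~\ref{t:decomp} and~\ref{t:coh}.

\begin{Theorem}
With bounded supports, \eqref{e:old} holds for every building, and $\ha^T$ is isomorphic to the group of boundedly supported functions $\Phi^T\to\zz$. If the thickness is finite, then one can take for $\ha^T$ the subgroup of $A$ freely generated by the characteristic functions of the $T$-residues of the chambers in $\Phi^T$.
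\end{Theorem}

There is a similar formula in any generalized cohomology theory. Finally, we obtain information about the fundamental group at infinity, which cohomology does not detect (Theorems~\ref{t:conn} and~\ref{t:semi}).

\begin{Theorem}
Let $\Phi$ have finite thickness and let $W$ be infinite. Then $\cu(\Phi,K)$ is semistable at each of its ends. It is $m$-connected at infinity if and only if $K^{S-T}$ is $m$-connected for all $T\in\cs$.
\end{Theorem}

When $\Phi=W$, word length serves as a height, and this underlies the arguments of \cite{d98,dm,ddjo}. Sections~\ref{s:decomp}, \ref{s:coh} and~\ref{s:conn} follow the chamber-by-chamber strategy of those papers. In a thick building, distance from a chamber does not work in general, however ties are broken (Remark~\ref{r:distance}). Instead we partition the set of spherical residues three times. A convex function on the Tits cone cuts it into hemispheres of spherical buildings. A family of apartments cuts each hemisphere into convex pieces of a finite Coxeter complex. A rotating hyperplane cuts each such piece into pieces of the same kind and smaller rank.

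The first step is modeled on the Morse theory of \cite{bmm}, as used in \cite{ddjmo}. Caprace, Lou\'e and Thom \cite{clt} have recently grouped chambers in a similar way, by nearest points in the $\cat(0)$ metric, for a different purpose. The second step is a variant of a lemma of von Heydebreck \cite[Lemma 3.5]{vh} (see also \cite{swartz}). Schulz \cite{schulz} used that lemma to prove that closed hemisphere complexes are homotopy Cohen--Macaulay (see also \cite{dymo}). We need the stronger fact that generic ones are shellable. We prove all three steps directly, and no result of \cite{ddjmo} is used.

\section{Buildings and the Tits cone}\label{s:prelim}

General references are \cite{ab,dbook,ronan}. We write $\ell$ for word length, $W_T$ for the subgroup generated by $T$, and $\In(w):=\{s\in S\mid\ell(ws)<\ell(w)\}$. The members of $\cs$ are called \emph{spherical}, and $\In(w)$ is always one of them. The Weyl distance is $\gd:\Phi\times\Phi\to W$, and ``bounded'' refers to the metric $\ell\circ\gd$. The residue of type $T$ containing $\gf$ is $R_T(\gf)$; it is bounded exactly when $T$ is spherical. We identify chambers with residues of type $\emptyset$. A \emph{panel} is a residue whose type has one element. Each panel has at least two chambers. The building is \emph{thick} if each has at least three, and it has \emph{finite thickness} if each is finite.

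The group $W$ is a building with $\gd(v,w)=v^{-1}w$. Its residues $wW_T$ will be called \emph{cosets}. An \emph{isometry} is a map preserving $\gd$. We use three standard facts (see \cite[Chapter 5]{ab} and, for the last, \cite[Theorem 3.6]{ronan}).
\begin{itemize}
\item[(B1)] Let $\gd(\gf,\psi)=w$, so that $\gd(\psi,\gf)=w^{-1}$, and let $\psi'\neq\psi$ lie in the $s$-panel of $\psi$. Then $\gd(\gf,\psi')\in\{w,ws\}$, and it equals $ws$ if $\ell(ws)>\ell(w)$.
\item[(B2)] A residue $R$ of type $T$ is a building of type $(W_T,T)$. It has a unique chamber $c=\proj_R\gf$ nearest to a given chamber $\gf$, and $\gd(\gf,\psi)=\gd(\gf,c)\gd(c,\psi)$ for $\psi\in R$. Thus $\gd(\gf,R)$ is a coset of $W_T$ with shortest element $\gd(\gf,c)$.
\item[(B3)] Every isometry from a subset of $W$ to $\Phi$ extends to $W$.
\end{itemize}

\noindent
\textbf{The Tits cone}. Let $W$ act on $V:=\rr^S$ by Tits' representation, with fundamental cone $C:=[0,\infty)^S$. The \emph{face} of a coset $Q=wW_T$ is the relatively open cone
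\[
\gs(Q):=w\,\{x\in C\mid x_s=0\text{ exactly for }s\in T\}.
\]
An \emph{edge} is a one-dimensional face. The \emph{edges of $Q$} are those in the closure $\bar\gs(Q)$. A \emph{wall} is the fixed hyperplane of a reflection in $W$. A \emph{half-apartment} is a set $\ga=\{x\in W\mid\ell(x^{-1}ws)<\ell(x^{-1}w)\}$, where $w\in W$ and $s\in S$. It consists of the $x$ for which $\gs(x)$ lies on one side of a certain wall. For the following, see \cite[\S2.6]{ab} or \cite[Appendix D]{dbook}.
\begin{itemize}
\item[(T1)] The faces are disjoint, and $\bar\gs(Q)$ is the union of the $\gs(Q')$ with $Q'\supseteq Q$. A face which meets a wall is contained in it. A coset $Q$ misses a half-apartment $\ga$ if and only if $\gs(Q)$ lies in the open half-space opposite to $\ga$.
\item[(T2)] The union $\ci$ of the faces of the spherical cosets is open and convex. A compact subset of $\ci$ meets only finitely many $wC$. If $W$ is finite, $\ci=V$.
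\item[(T3)] The quotient of $V$ by the span of $\gs(W_U)$ is Tits' representation of $W_U$. The projection takes the face of each coset $Q\subseteq W_U$ onto the face of $Q$ in the quotient, and it takes walls containing $\gs(W_U)$ to walls.
\end{itemize}
We apply (T3) to any coset $wW_U$ by first translating by $w^{-1}$.

\section{Height functions}\label{s:heights}

For inductive purposes we need heights on arbitrary sets of spherical residues.

\begin{definition}\label{d:height}
Let $\cx$ be a set of spherical residues of a building. A \emph{height function on $\cx$} is a map from the set of chambers which are members of $\cx$ to a totally ordered set, such that:
\begin{itemize}
\item[(H1)] Each $R\in\cx$ contains a chamber which is a member of $\cx$, and one such chamber, $\tp R$, is strictly higher than all the others.
\item[(H2)] For each chamber $\gf\in\cx$ there is a set $\tau(\gf)\subseteq S$ with
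\[
\{R\in\cx\mid\tp R=\gf\}=\{R_T(\gf)\mid T\subseteq\tau(\gf)\}.
\]
\end{itemize}
\end{definition}

\begin{example}\label{ex:thin}
Word length is a height function on the set of all spherical cosets, with $\tau=\In$. Indeed, $w$ is the longest element of $wW_T$ if and only if $T\subseteq\In(w)$.
\end{example}

\begin{lemma}\label{l:glue}
Let $\cx$ be partitioned into sets $\cx_i$ having height functions $\eta_i$ with values in one ordered set $\Lambda$. Suppose there are real numbers $h_i$ such that $h_i<h_j$ whenever $i\neq j$ and some member of $\cx_i$ is contained in some member of $\cx_j$. Then $\eta(\gf):=(h_i,\eta_i(\gf))$, for $\gf\in\cx_i$, defines a height function on $\cx$ with values in $\rr\times\Lambda$, ordered lexicographically.
\end{lemma}

\begin{proof}
Let $R\in\cx_j$. Some chamber of $R$ belongs to $\cx_j$, and any chamber of $R$ belonging to another $\cx_i$ has smaller first coordinate. So $R$ has the same top for $\eta$ as for $\eta_j$. Both conditions follow.
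\end{proof}

\section{Hemispheres in finite Coxeter complexes}\label{s:thin}

In this section and the next, $W$ is finite. A linear form $p$ on $V$ is \emph{generic} if it vanishes on no edge. Let $E$ be an intersection of open half-spaces bounded by walls; we allow $E=V$. Put
\[
\cx(E,p):=\{\text{cosets }Q\mid\gs(Q)\subseteq E\text{ and $p>0$ on each edge of $Q$}\}.
\]

\begin{proposition}\label{p:thin}
If $p$ is generic, then $\cx(E,p)$ has a height function.
\end{proposition}

\begin{proof}
We use induction on $|S|$. The first case below includes the case $S=\emptyset$.

\emph{Case 1: $E=V$.} Fix an invariant inner product. Let $(\omega_s)$ be the standard basis of $V$ and $(e_s)$ the dual basis. The $e_s$ are inward normals to $C$, and $\langle e_s,e_t\rangle\le0$ for $s\neq t$. After translating by an element of $W$, we may assume $p=\langle y,\cdot\rangle$ with $y\in C$. We show that $-\ell$ is a height function.

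Let $wW_T\in\cx(V,p)$, where $w$ is the shortest element of the coset. Write $z:=w^{-1}y=\sum c_se_s$, so that $c_s=p(w\omega_s)\neq0$. We have $c_s>0$ for $s\notin T$. For $t\in T$ we have $\langle z,e_t\rangle=\langle y,we_t\rangle\ge0$, because $\ell(wt)>\ell(w)$. Let $J:=\{t\mid c_t<0\}\subseteq T$ and $z':=\sum_{t\in J}c_te_t$. Then
\[
0\ \ge\ \langle z,z'\rangle\ =\ |z'|^2+\sum_{s\notin J,\ t\in J}c_sc_t\langle e_s,e_t\rangle\ \ge\ |z'|^2.
\]
Hence $J=\emptyset$, that is, $w\in\cx(V,p)$. This proves (H1). If a chamber $w$ belongs to $\cx(V,p)$, then so does every $wW_T$, and $w$ is its shortest element exactly when $T\subseteq S-\In(w)$. This proves (H2).

\emph{Case 2: $E\neq V$.} Write $E=\{\beta_1>0,\dots,\beta_k>0\}$, where the kernels of the $\beta_i$ are walls, and put $\lambda:=\beta_1$. Call an edge \emph{positive} if $\lambda>0$ on it. The ratio $p/\lambda$ has a constant value $h_v$ on each positive edge $v$. A small perturbation of $p$ does not change $\cx(E,p)$, so we may assume that the $h_v$ are distinct.

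If $\gs(Q)\subseteq E$, then $\lambda\ge0$ on all edges of $Q$, and at least one of them is positive. Let $\cx_v$ be the set of $Q\in\cx(E,p)$ for which $v$ is the positive edge of $Q$ with least $h_v$. Enlarging a coset shrinks its set of edges, so the $h_v$ satisfy the inequality in Lemma~\ref{l:glue}. It remains to find a height function on each nonempty $\cx_v$.

Fix such a $v$. Then $v\subseteq\ol E$ and $h_v>0$. The form $q:=p-h_v\lambda$ vanishes on $v$. Let $u\neq v$ be an edge such that $u$ and $v$ are edges of a common coset. By (T1), $\lambda\ge0$ on $u$. If $\lambda=0$ on $u$, then $q=p$ there. Otherwise $q$ has the sign of $h_u-h_v$ there. In both cases $q\neq0$ on $u$, and $q>0$ on $u$ implies $p>0$ on $u$. So $\cx_v$ consists of the cosets $Q$ having $v$ as an edge, such that $\gs(Q)\subseteq E$ and $q>0$ on all other edges of $Q$. If $v$ is an edge of $Q$, the condition $\gs(Q)\subseteq E$ involves only the $\beta_i$ which vanish on $v$, since the others are positive on $v$ and hence on $\gs(Q)$. Those which vanish on $v$ define a set $E'\subseteq V/\rr v$. Now (T3) identifies $\cx_v$ with $\cx(E',q)$ for a Coxeter group of rank $|S|-1$, and we have seen that $q$ is generic. The inductive hypothesis applies.
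\end{proof}

\section{Hemispheres in spherical buildings}\label{s:spherical}

Let $\Psi$ be a building of type $(W,S)$, with $W$ finite. Fix $c\in\Psi$ and put $\rho:=\gd(c,\cdot)$. For a generic form $p$, let $\cx(\Psi,c,p)$ be the set of residues $R$ such that $p>0$ on each edge of $\rho(R)$.

\begin{proposition}\label{p:spherical}
$\cx(\Psi,c,p)$ has a height function with at most $2^{|W|}|W|$ values.
\end{proposition}

A \emph{section} is an isometry $a:W\to\Psi$ with $a(1)=c$. Thus $\rho\circ a$ is the identity. We say that $a$ \emph{meets} a residue $R$ if $a(W)$ does, in which case $a^{-1}(R)=\rho(R)$. By (B3), every residue is met by a section.

In each panel of $\Psi$, mark one chamber other than the projection of $c$. List the elements of $W$ as $w_1=1,w_2,\dots$ in order of nondecreasing length, and choose $s_i\in\In(w_i)$ for $i\ge2$. A section $a$ is \emph{marked at $i$} if $a(w_i)$ is the marked chamber of its $s_i$-panel. Its \emph{weight} $\geps(a)$ is the sum of $2^{-i}$ over all such $i$. There are at most $2^{|W|}$ weights.

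\begin{lemma}\label{l:exchange}
Let $a\neq b$ be sections meeting a residue $R$, and let $i$ be the least index with $a(w_i)\neq b(w_i)$. Then at most one of $a,b$ is marked at $i$. If $a$ is not marked at $i$, then $a$ agrees with a section of greater weight on some half-apartment which meets $\rho(R)$.
\end{lemma}

\begin{proof}
Put $w:=w_i$ and $s:=s_i$. Since $a(ws)=b(ws)$, the chambers $a(w)$ and $b(w)$ lie in one $s$-panel $P$. This gives the first assertion. Note that $a(ws)=\proj_Pc$. Let
\[
\ga:=\{x\in W\mid\ell(x^{-1}ws)<\ell(x^{-1}w)\}.
\]
If $x\notin\ga$, then (B1) gives $\gd(a(x),b(w))=x^{-1}ws$, whereas $\gd(b(x),b(w))=x^{-1}w$. So $\ga$ contains every element at which $a$ and $b$ agree. In particular, it contains $w_1,\dots,w_{i-1}$. It also contains the shortest element of $\rho(R)$, which both sections send to $\proj_Rc$.

Let $d$ be the marked chamber of $P$. As $d\neq a(ws)$, (B1) gives $\gd(a(x),d)=x^{-1}w$ for all $x\in\ga$. Therefore $a|_\ga$, together with $w\mapsto d$, is an isometry on $\ga\cup\{w\}$. By (B3) it extends to a section $a'$. This section agrees with $a$ at $w_1,\dots,w_{i-1}$ and is marked at $i$. If $a$ is not marked at $i$, then $\geps(a')>\geps(a)$.
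\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spherical}]
Let $R$ be a residue and let $b$ have maximal weight among the sections meeting $R$. Let $a\neq b$ also meet $R$, and take $i$ as in Lemma~\ref{l:exchange}. A section which agrees with $b$ at a point of $\rho(R)$ meets $R$. So the lemma, applied to $b$, shows that $b$ is marked at $i$. Hence $a$ is not, and the lemma applies to $a$. We draw two conclusions. First, there is a unique heaviest section $a_R$ meeting $R$. Second, a section $a$ meeting $R$ equals $a_R$ if and only if $\rho(R)$ misses every half-apartment on which $a$ agrees with a heavier section. By (T1) this condition reads $\gs(\rho(R))\subseteq E_a$, where $E_a$ is an intersection of open half-spaces bounded by walls and depends only on $a$.

Let $\cx_a:=\{R\in\cx(\Psi,c,p)\mid a_R=a\}$. We have shown that $\rho$ maps $\cx_a$ bijectively onto $\cx(E_a,p)$. This bijection and its inverse preserve types and inclusions. By Proposition~\ref{p:thin}, $\cx_a$ has a height function, which we may take to have values in $\{1,\dots,|W|\}$. If $R\subseteq R'$ and $a_R\neq a_{R'}$, then $\geps(a_R)<\geps(a_{R'})$, because $a_R$ meets $R'$. Apply Lemma~\ref{l:glue} with $h_a=\geps(a)$.
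\end{proof}

\section{The Height Theorem}\label{s:height}

Now $W$ is arbitrary.

\begin{lemma}\label{l:convex}
There is a strictly convex $C^1$ function $F:\ci\to\rr$, with compact sublevel sets, which has the following property. If $Q'\subset Q$ are spherical cosets with $\dim\gs(Q')=\dim\gs(Q)+1$ and $x\in\gs(Q)$, then $dF_x$ is not identically zero on the span of $\gs(Q')$.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $V$. Exhaust $\ci$ by nonempty compact convex sets $M_k$, each in the interior of the next, and let $d_k$ be the distance to $M_k$. The function $d_k^2$ is convex and has a Lipschitz gradient. Choose $c_k>0$ so that $c_kd_k^2\ge k$ outside $M_{k+1}$. The sum
\[
F_0(x):=|x|^2+\sum_kc_kd_k(x)^2
\]
is locally finite on $\ci$. For any linear form $\mu$, the function $F:=F_0-\mu$ is strictly convex and $C^1$. Since $|x|^2-\mu(x)$ is bounded below, each sublevel set of $F$ is a closed subset of some $M_k$.

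Fix $Q'\subset Q$ as in the statement and let $V'$ be the span of $\gs(Q')$. The required property fails for this pair only if $\mu|_{V'}$ is in the image of the map $\gs(Q)\to(V')^*$ given by $x\mapsto(dF_0)_x|_{V'}$. This map is locally Lipschitz and its domain has smaller dimension than its target, so its image has measure zero. There are countably many pairs. Hence almost every $\mu$ will do.
\end{proof}

\begin{theorem}\label{t:height}
\textup{(The Height Theorem).} The set of all spherical residues of any building $\Phi$ has a height function $\eta:\Phi\to\{1,2,\dots\}$ such that a subset of $\Phi$ is bounded if and only if $\eta$ is bounded on it.
\end{theorem}

\begin{proof}
Fix $\gf_0\in\Phi$, put $\rho:=\gd(\gf_0,\cdot)$, and take $F$ from Lemma~\ref{l:convex}. For a spherical residue $R$, let $x(R)$ be the unique minimum point of $F$ on the convex set $\bar\gs(\rho(R))\cap\ci$. It lies in $\gs(Q)$ for a unique spherical coset $Q\supseteq\rho(R)$. Let $\hat R$ be the residue which contains $R$ and has the same type as $Q$. Then $\rho(\hat R)=Q$ and $x(\hat R)=x(R)$. For each residue $P$ of the form $\hat R$, put
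\[
\cx_P:=\{R\mid\hat R=P\}=\{R\subseteq P\mid x(R)=x(P)\},\qquad h_P:=F(x(P)).
\]
If $R\subseteq R'$, then $\bar\gs(\rho(R'))\subseteq\bar\gs(\rho(R))$, so $F(x(R))\le F(x(R'))$. In case of equality, $x(R)=x(R')$. Then $\hat R$ and $\hat R'$ have the same type and both contain $R$, so they coincide. Thus the $h_P$ satisfy the inequality in Lemma~\ref{l:glue}.

Next we identify $\cx_P$. Let $U$ be the type of $P$ and put $x:=x(P)$. Since $x$ minimizes $F$ on $\gs(\rho(P))$, the form $dF_x$ vanishes on the span of that face. In particular, $dF_x(x)=0$. Let $c:=\proj_P\gf_0$. Translating by $\rho(c)^{-1}$ and using (T3), we obtain from $dF_x$ a form $p$ on Tits' representation of $W_U$. It is generic by Lemma~\ref{l:convex}. By (B2), the same translation turns $\rho|_P$ into $\gd(c,\cdot)$. Now let $R\subseteq P$. As $F$ is convex and $\ci$ is open, $x(R)=x$ if and only if $dF_x(z-x)\ge0$ for all $z\in\bar\gs(\rho(R))$. This says that $p$ is nonnegative, hence positive, on each edge of the coset $\gd(c,R)$ of $W_U$. Therefore $\cx_P=\cx(P,c,p)$.

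Since $\cs$ is finite, Proposition~\ref{p:spherical} provides height functions on all the $\cx_P$ with values in one finite set $\Lambda$. Lemma~\ref{l:glue} gives a height function $\Phi\to\rr\times\Lambda$ whose first coordinate at $\gf$ is the minimum of $F$ on $\rho(\gf)C\cap\ci$. By (T2), each sublevel set of $F$ meets only finitely many $wC$. So only finitely many heights lie below any given one, and we may relabel the heights by positive integers. For the same reason, the height is bounded on $\Omega\subseteq\Phi$ if and only if $\rho(\Omega)$ is finite, that is, if and only if $\Omega$ is bounded.
\end{proof}

Breaking ties between chambers of equal height changes neither $\tp$ nor $\tau$. So, splitting each level into finitely many, \emph{we assume from now on that $\tau$ has a constant value $T_n$ on each level} $\Phi_n:=\eta^{-1}(n)$. Empty levels are ignored.

\begin{remark}\label{r:distance}
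In a spherical building, each chamber other than the highest has $\tau\neq S$ and so is adjacent to a higher one. Hence every set $\{\eta\ge n\}$ is gallery connected. In the generalized quadrangle of order $(2,2)$, the set of chambers opposite a given chamber is not gallery connected \cite{brouwer}. So no height function on this building refines the distance from a chamber.
\end{remark}

\section{A basis of residues}\label{s:decomp}

Let $A$ be the group of functions $\Phi\to\zz$ with bounded support. As in \cite{ddjmo}, $A^T$ is the subgroup of functions constant on $T$-residues, and $A^{>T}$ is the sum of the $A^U$ over all $U$ strictly containing $T$.

The residues $R_{T_n}(\gf)$, $\gf\in\Phi_n$, have the same type and distinct tops, so they are disjoint. Let $A_n\subseteq A^{T_n}$ consist of the functions which are constant on each of these residues and zero elsewhere. An element of $A_n$ vanishes above level $n$, and restriction to level $n$ is an isomorphism from $A_n$ onto the group $\zz^{\Phi_n}$ of all functions on $\Phi_n$. It follows that the sum of the $A_n$ is direct. Put
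\[
\ha^T:=\bigoplus_{T_n=T}A_n.
\]
This is isomorphic to the group of boundedly supported functions on $\Phi^T$.

\begin{theorem}\label{t:decomp}
\textup{(cf.\ the Decomposition Theorem of \cite{ddjmo}).} For any building and any $T\in\cs$,
\[
A^T=\bigoplus_{U\supseteq T}\ha^U.
\]
In particular, $\ha^T$ is a complement to $A^{>T}$ in $A^T$. If the thickness is finite, the characteristic functions of the residues $R_{\tau(\gf)}(\gf)$, $\gf\in\Phi$, form a basis of $A$, and those with $\tau(\gf)=T$ form a basis of $\ha^T$.
\end{theorem}

\begin{proof}
Let $0\neq f\in A^T$ and let $n$ be the greatest height in its support. Choose $\gf\in\Phi_n$ with $f(\gf)\neq0$. The support contains $R_T(\gf)$, so $\gf$ is the top of this residue and $T\subseteq T_n$. Subtract from $f$ the element of $A_n\subseteq A^T$ which agrees with it on $\Phi_n$. The difference is supported below level $n$. By induction, $f$ lies in the right hand side. The reverse inclusion is clear. The last sentence holds because finite thickness makes each $\Phi_n$ finite.
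\end{proof}

\begin{proposition}\label{p:mult}
For each $T\in\cs$, the set $\Phi^T$ is nonempty. It is infinite if $\Phi$ is thick and $W$ is infinite.
\end{proposition}

\begin{proof}
Since $\ha^T\cong A^T/A^{>T}$, we must show that this quotient is nonzero, or of infinite rank, respectively. Write $1_R$ for the characteristic function of $R$. Apply Theorem~\ref{t:decomp} to $W$, with heights refining those of Example~\ref{ex:thin}. The longest element of $W_T$ has $\tau=T$, so $1_{W_T}$ is in the basis. Its coefficient is a homomorphism $\xi:A(W)\to\zz$ which kills $A^{>T}(W)$. For each isometry $a:W\to\Phi$, the homomorphism $\xi_a(f):=\xi(f\circ a)$ therefore kills $A^{>T}$. If $R$ is a $T$-residue, then $\xi_a(1_R)=1$ when $a(1)\in R$, and $\xi_a(1_R)=0$ when $R$ misses $a(W)$. This proves the first assertion.

Let $\Phi$ be thick and $W$ infinite. We claim that finitely many sets $a(W)$ cannot meet all $T$-residues. Put $\rho:=\gd(\gf_0,\cdot)$ and let $w$ be shortest in $wW_T$. At least $2^{\ell(w)}$ chambers have $\rho=w$, and by (B2) they lie in distinct $T$-residues. If one of these residues contains $a(x)$, then $\rho(a(x))\in wW_T$. By (B1), $\rho(a(x))=vx$ for some $v$ with $\ell(v)\le\ell(\rho(a(1)))$. So for fixed $a$ the number of such $x$ is bounded independently of $w$. Taking $w$ long proves the claim.

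We can therefore choose $T$-residues $R_1,R_2,\dots$ and isometries $a_1,a_2,\dots$ such that $a_j(1)\in R_j$ and $R_j$ misses $a_i(W)$ for $i<j$. The matrix $(\xi_{a_i}(1_{R_j}))$ is unitriangular, so the $1_{R_j}$ are independent modulo $A^{>T}$.
\end{proof}

\section{Cohomology with bounded supports}\label{s:coh}

Let $X$ be a CW complex with subcomplexes $X_s$, $s\in S$. Put $X^U:=\bigcup_{s\in U}X_s$ and $S(x):=\{s\mid x\in X_s\}$. The realization $\cu=\cu(\Phi,X)$ is the quotient of $\Phi\times X$ in which $[\gf,x]=[\psi,x]$ when $\psi\in R_{S(x)}(\gf)$. The standard realization is the case $X=K=|\cs|$, $K_s=|\cs_{\ge\{s\}}|$. Write $\gf X$ for the copy of $X$ indexed by $\gf$, and $\cu(\Omega)$ for the union of the $\gf X$ with $\gf\in\Omega$. Put
\[
Y_n:=\cu(\{\gf\mid\eta(\gf)>n\}),\qquad\text{so that}\quad\cu=Y_0\supseteq Y_1\supseteq\cdots.
\]

\begin{lemma}\label{l:attach}
$Y_{n-1}$ is obtained from $Y_n$ by attaching $\Phi_n\times X$ along $\Phi_n\times X^{S-T_n}$.
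\end{lemma}

\begin{proof}
Let $\gf\in\Phi_n$. The chambers $\psi$ with $[\gf,x]\in\psi X$ form the residue $R=R_{S(x)}(\gf)$. If $x\notin X^{S-T_n}$, then $S(x)\subseteq T_n$, so all other chambers of $R$ are lower than $\gf$. Otherwise $R$ is unbounded or has a top different from $\gf$. In either case $[\gf,x]\in Y_n$.
\end{proof}

Let $E^*$ be a generalized cohomology theory on CW pairs which takes disjoint unions to products. Define cohomology with \emph{bounded supports} by
\[
E^*_\bs(\cu):=\varinjlim E^*(\cu,\cu(\Phi-\Omega)),
\]
where $\Omega$ runs over the bounded subsets of $\Phi$. For the standard realization of a building of finite thickness, this is compactly supported cohomology.

\begin{theorem}\label{t:coh}
For any building $\Phi$ and any $X$,
\[
E^*_\bs(\cu(\Phi,X))\cong\bigoplus_n\ \prod_{\gf\in\Phi_n}E^*(X,X^{S-T_n}).
\]
If $\Phi$ has finite thickness, or if each $E^k(X,X^{S-T})$ is finitely generated, then
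\[
E^*_\bs(\cu(\Phi,X))\cong\bigoplus_{T\in\cs}E^*(X,X^{S-T})\otimes\ha^T.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t:height}, $E^*_\bs(\cu)=\varinjlim E^*(\cu,Y_n)$. By Lemma~\ref{l:attach}, $B_n:=Y_{n-1}/Y_n$ is a wedge of copies of $X/X^{S-T_n}$ indexed by $\Phi_n$. (Collapsing the empty set adds a base point.) Define $f_n:\cu\to B_n$ as follows. If $\psi\in R_{T_n}(\gf)$ with $\gf\in\Phi_n$, send $[\psi,x]$ to the class of $[\gf,x]$. Send all other $\psi X$ to the base point. This is well defined: if $[\psi,x]=[\psi',x]$, then either $x\in X^{S-T_n}$ and both images are the base point, or $\psi$ and $\psi'$ lie in the same $T_n$-residue. On $Y_{n-1}$ the map $f_n$ is the quotient map, because $\gf$ is the only chamber of $R_{T_n}(\gf)$ of height at least $n$. So $f_n^*$ splits the exact sequence of the triple $(\cu,Y_{n-1},Y_n)$, and
\[
E^*(\cu,Y_n)\cong E^*(\cu,Y_{n-1})\oplus\widetilde E^*(B_n).
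\]
Passing to the limit gives the first formula. The second follows because $M^I\cong M\otimes\zz^I$ whenever the set $I$ is finite or the abelian group $M$ is finitely generated.
\end{proof}

\section{The one-point compactification}\label{s:main}

\emph{For the rest of the paper, $\Phi$ has finite thickness, $W$ is infinite and $\cu=\cu(\Phi,K)$.} This is a contractible, locally finite simplicial complex \cite[Chapter 18]{dbook}. Breaking ties again, we assume that each level $\Phi_n$, $n\ge1$, is a single chamber $\gf_n$. Put
\[
R_n:=R_{T_n}(\gf_n),\quad N_n:=\cu(R_n),\quad Z_n:=\cu(\Phi-R_n),\quad L_n:=\gf_nK^{S-T_n},
\]
and let $\theta_n:N_n\to\gf_nK$ be the retraction $[\psi,x]\mapsto[\gf_n,x]$. For $\psi\in R_n$, the point $[\psi,x]$ lies in $Z_n$ exactly when $S(x)\not\subseteq T_n$. Together with Lemma~\ref{l:attach} and the inclusion $Y_n\subseteq Z_n$, this gives
\begin{equation}\label{e:basic}
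Y_n\cap\gf_nK=L_n,\qquad\theta_n(N_n\cap Z_n)=L_n,\qquad Y_{n-1}\cap Z_n=Y_n.
\end{equation}
Write $Y_n^+=Y_n\cup\{\infty\}\subseteq\cu^+$. The quotient maps $\cu^+\to\cu^+/Y_n^+$ separate the points of the compact space $\cu^+$. Hence a map into $\cu^+$ is continuous as soon as its composition with each of them is continuous.

The attaching map $L_k\to Y_k$ need not be null-homotopic (see Lemma~\ref{l:retract}). We show that it becomes so when $\infty$ is added. Below, $\partial D$ denotes the frontier of $D$.

\begin{lemma}\label{l:extend}
Let $D$ be a closed subset of a compact metric space $M$, and let $r:D\to\cu$ be a map with $r(\partial D)\subseteq Y_{n-1}$. Then $r$ extends continuously to a closed set $D'\supseteq D$ so that $r(D'-D)\subseteq Y_{n-1}$ and $r(\partial D')\subseteq Y_n$.
\end{lemma}

\begin{proof}
Let $M'$ be the closure of $M-D$, so that $M'\cap D=\partial D$. The polyhedron $Y_{n-1}$ is an absolute neighborhood retract and $\cu$ is an absolute retract. So $r|_{\partial D}$ extends to a map $g:M'\to\cu$ which takes a neighborhood of $\partial D$ in $M'$ into $Y_{n-1}$. Put $O:=g^{-1}(\cu-Z_n)$ and $D':=D\cup\ol O$. We have $g(\ol O)\subseteq N_n$, and we define $r$ on $\ol O$ to be $\theta_n\circ g$.

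A point $x\in\ol O\cap D$ is a limit of points which $g$ sends into $Y_{n-1}-Z_n\subseteq\gf_nK$. So $g(x)\in\gf_nK$, and the two definitions agree at $x$. Also $r(D'-D)\subseteq\gf_nK\subseteq Y_{n-1}$.

The complement in $M$ of the closed set $M'-O$ is contained in $D'$. So each $x\in\partial D'$ lies in $M'-O$, whence $g(x)\in Z_n$. If $x\in\ol O$, then $r(x)\in L_n\subseteq Y_n$ by \eqref{e:basic}. Otherwise $x\in\partial D$, and $r(x)=g(x)\in Y_{n-1}\cap Z_n=Y_n$.
\end{proof}

\begin{proposition}\label{p:null}
The inclusion $L_k\to Y_k^+$ is homotopic to the constant map at $\infty$.
\end{proposition}

\begin{proof}
Take $M=\gf_kK$ and $D_k=L_k$, and let $r$ be the inclusion of $D_k$. Applying Lemma~\ref{l:extend} repeatedly, extend $r$ over closed sets $D_k\subseteq D_{k+1}\subseteq\cdots$ with $r(\partial D_n)\subseteq Y_n$ and $r(D_{n+1}-D_n)\subseteq Y_n$. Send the remaining points of $M$ to $\infty$. For $n\ge k$, the composition of $r$ with $\cu^+\to\cu^+/Y_n^+$ is continuous on $D_n$ and constant on the closure of $M-D_n$. So $r:M\to Y_k^+$ is continuous. Since $M$ is a cone, the inclusion is null-homotopic.

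Finally, $Y_k^+$ is path connected. Indeed, $\tau(\gf)\neq S$ for all $\gf$, so each chamber starts an infinite gallery of increasing heights, and such a gallery gives a path to $\infty$.
\end{proof}

\begin{theorem}\label{t:main}
There is a pointed homotopy equivalence
\[
\cu(\Phi,K)^+\simeq\swedge_{\gf\in\Phi}K/K^{S-\tau(\gf)}.
\]
\end{theorem}

\begin{proof}
The right hand side is the shrinking wedge $B$ of the spaces $B_k=\gf_kK/L_k$. Let $B_{\le k}$ and $B_{\ge k}$ denote the evident subwedges. A map into $B$ is continuous if its projection to each $B_{\le n}$ is. Put $P_k:=B_{\le k}\vee Y_k^+$, so that $P_0=\cu^+$.

Attaching $\gf_kK$ to $Y_k^+$ by the inclusion of $L_k$ yields $Y_{k-1}^+$, while attaching it by the constant map yields $B_k\vee Y_k^+$. Homotopic attaching maps on a CW pair give spaces which are homotopy equivalent relative to the target \cite[Proposition 0.18]{hatcher}. So Proposition~\ref{p:null} provides maps
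\[
u_k:Y_{k-1}^+\to B_k\vee Y_k^+,\qquad v_k:B_k\vee Y_k^+\to Y_{k-1}^+,
\]
which are the identity on $Y_k^+$ and are homotopy inverse relative to $Y_k^+$. Extend these maps and homotopies by the identity of $B_{\le k-1}$, to get $u_k:P_{k-1}\to P_k$ and $v_k:P_k\to P_{k-1}$.

We now form the infinite compositions. Define $\bar u_k:P_k\to B$ by applying $u_{k+1},u_{k+2},\dots$ in turn. Once a point lands in some $B_i$ it no longer moves, and that is its image. All other points go to the base point. For $n>k$, the projection of $\bar u_k$ to $B_{\le n}$ is $u_n\cdots u_{k+1}$ followed by the collapse of $Y_n^+$. So $\bar u_k$ is continuous. Define $\bar v_k:B\to P_k$ to be the identity on $B_{\le k}$ and $v_i$ on $B_i$ for $i>k$. It is continuous because $v_i(B_i)\subseteq Y_{i-1}^+$. We have $\bar u_{k-1}=\bar u_ku_k$ and $\bar v_{k-1}=v_k\bar v_k$. We claim that $\bar u_0$ and $\bar v_0$ are homotopy inverse.

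The homotopy $u_kv_k\simeq\mathrm{id}$ gives a homotopy from $\bar u_{k-1}\bar v_{k-1}$ to $\bar u_k\bar v_k$ which is the identity on $B_{\le k-1}$ and keeps $B_{\ge k}$ in itself. Run it during the time interval $[1-2^{1-k},1-2^{-k}]$, and use the identity of $B$ at time $1$. After projection to $B_{\le n}$, the result is stationary on $[1-2^{-n},1]$. So it is continuous, and $\bar u_0\bar v_0\simeq\mathrm{id}$.

For the other composition, put $g_k:=v_1\cdots v_ku_k\cdots u_1$, with $g_0=\mathrm{id}$. The homotopy $\mathrm{id}\simeq v_ku_k$ gives a homotopy from $g_{k-1}$ to $g_k$. Let $x\in\cu^+$. If $u_{k-1}\cdots u_1(x)\in B_{\le k-1}$, the track of $x$ is constant at $\bar v_0\bar u_0(x)$. Otherwise both the track and $\bar v_0\bar u_0(x)$ lie in $Y_{k-1}^+$. Concatenate as before, using $\bar v_0\bar u_0$ at time $1$. After projection to $\cu^+/Y_n^+$, the result is again stationary on $[1-2^{-n},1]$. Hence $\mathrm{id}\simeq\bar v_0\bar u_0$. All the maps and homotopies preserve base points.
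\end{proof}

With Proposition~\ref{p:mult} this gives the following.

\begin{corollary}\label{c:thick}
If $\Phi$ is thick, then $\cu(\Phi,K)^+$ is homotopy equivalent to the shrinking wedge of countably infinitely many copies of $\bigvee_{T\in\cs}K/K^{S-T}$. In particular, its homotopy type depends only on the poset $\cs$.
\end{corollary}

\begin{example}
Let $W$ be a cocompact reflection group on Euclidean or hyperbolic $d$-space. Then $K$ is a convex polytope, $K/K^S$ is a $d$-sphere, and $K/K^{S-T}$ is contractible for each nonempty $T\in\cs$. So for thick $\Phi$, the space $\cu(\Phi,K)^+$ is homotopy equivalent to the $d$-dimensional Hawaiian earring.
\end{example}

\begin{remark}
The height function depends on choices, and we make no claim of equivariance. For the action of $\operatorname{Aut}(\Phi)$ on cohomology, see the filtration constructed in \cite{ddjmo}.
\end{remark}

\section{Connectivity at infinity}\label{s:conn}

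\begin{lemma}\label{l:retract}
There is a strong deformation retraction of $\cu$ onto $N_n$ which keeps $Z_n$ in itself. Consequently, $N_n$ is contractible, and $L_n$ is a retract of $Z_n$ and of $Y_n$.
\end{lemma}

\begin{proof}
Let $N^j$ be the union of $N_n$ and the $\psi K$ with $\psi$ at distance at most $j$ from $\gf_n$. Let $\psi\notin R_n$ be at distance $j$, put $w:=\gd(\gf_n,\psi)$, and let $x\in K$. If $S(x)$ meets $\In(w)$, then $[\psi,x]\in N^{j-1}$. Otherwise $w$ is shortest in $wW_{S(x)}$. Then all other chambers of $R_{S(x)}(\psi)$ are farther from $\gf_n$. None of them is in $R_n$, since each element of $wW_{S(x)}$ has a reduced expression beginning with one for $w\notin W_{T_n}$. Thus $N^j$ is obtained from $N^{j-1}$ by attaching each such $\psi K$ along $\psi K^{\In(w)}$.

The set $\In(w)$ is nonempty and spherical, so all intersections of the $K_s$, $s\in\In(w)$, are cones. Hence $K^{\In(w)}$ is contractible and is a strong deformation retract of $K$. So $N^j$ deforms onto $N^{j-1}$, with points moving only inside chambers $\psi K\subseteq Z_n$. Concatenating these deformations gives the first assertion. Composing the resulting map $Z_n\to N_n\cap Z_n$ with $\theta_n$ gives a retraction onto $L_n$.
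\end{proof}

For $m\ge0$, the space $\cu$ is \emph{$m$-connected at infinity} if for each compact set $D$ there is a compact set $D'$ such that each map $S^k\to\cu-D'$, $0\le k\le m$, extends over a disk in $\cu-D$. It is equivalent to use the $Y_n$ in place of the complements of compact sets.

\begin{theorem}\label{t:conn}
\textup{(cf.\ \cite{dm} for $\Phi=W$).} The following are equivalent.
\begin{enumerate}[\upshape 1)]
\item $K^{S-T}$ is $m$-connected for each $T\in\cs$.
\item Each $Y_n$ is $m$-connected.
\item $\cu(\Phi,K)$ is $m$-connected at infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $K^{S-T}$ is nonempty, as $W$ is infinite. Suppose that all of them are $(k-1)$-connected, where $k\ge0$. Then the pairs $(K,K^{S-T})$ are $k$-connected. So, up to homotopy, $Y_{n-1}$ is obtained from $Y_n$ by attaching cells of dimension greater than $k$. Hence
\begin{equation}\label{e:pairs}
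(Y_n,Y_{n'})\text{ is $k$-connected whenever }n\le n'.
\end{equation}
Taking $k=m+1$ and $n=0$ shows that 1) implies 2). Clearly 2) implies 3).

Suppose 1) fails, and let $k\le m$ be least such that some $K^{S-T}$ is not $k$-connected. By Proposition~\ref{p:mult}, $T=T_n$ for some $n$. By Lemma~\ref{l:retract}, $\pi_k(Y_n)$ is nontrivial. (For $k\ge1$, all the $Y_{n'}$ are connected by \eqref{e:pairs}.) By \eqref{e:pairs}, $\pi_k(Y_{n'})\to\pi_k(Y_n)$ is onto for all $n'\ge n$. So 3) fails.
\end{proof}

Let $r$ be a proper edge path ray in $\cu$, parametrized so that $r(j)$ is a vertex and $r([j,\infty))\subseteq Y_j$ for all $j$. Moving base points along $r$ makes the groups $\pi_1(Y_j,r(j))$ into an inverse sequence. The end determined by $r$ is \emph{semistable} if, for each $n$, the image of $\pi_1(Y_j,r(j))$ in $\pi_1(Y_n,r(n))$ is independent of $j$ for large $j$.

\begin{theorem}\label{t:semi}
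Each end of $\cu(\Phi,K)$ is semistable.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and let $G_j$ be the image of $\pi_1(Y_j,r(j))$ in $\pi_1(Y_n,r(n))$. These subgroups decrease with $j$. Choose a finite, gallery connected set $\Omega$ containing $\gf_1,\dots,\gf_n$. For all large $j$, the residue $R_j$ misses $\Omega$. It suffices to show that for such $j$, either $G_j$ is trivial or $G_j=G_{j-1}$.

Let $Z'$ be the component of $Z_j$ containing $\cu(\Omega)$, and put $M:=N_j\cup(Z_j-Z')$. This is a union of chambers not in $\Omega$, so $M\subseteq Y_n$. By Lemma~\ref{l:retract} it deforms onto $N_j$ and is contractible. If $r(j)\notin Z'$, the component of $Y_j$ containing $r(j)$ lies in $M$, and $G_j$ is trivial.

Suppose $r(j)\in Z'$. The complex $Y_{j-1}$ is the union of
\[
Y':=Y_j\cap Z'\quad\text{and}\quad Y'':=\gf_jK\cup(Y_j-Z')\subseteq M,
\]
and $Y'\cap Y''=L_j\cap Z'$. Since $L_j$ is a retract of $Z_j$, this intersection is empty or connected. An edge loop in $Y_{j-1}$ based at $r(j)$ is a product of paths in $Y'$ and paths in $Y''$, the latter having their endpoints in $L_j\cap Z'$. Each path of the second kind is homotopic in $M$, relative to its endpoints, to a path in $L_j\cap Z'$. So the loop is homotopic in $Y_n$ to a loop in $Y_j$, and $G_j=G_{j-1}$.
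\end{proof}

For a discrete group, these properties can be read off from any contractible complex on which it acts properly and cocompactly (cf.\ \cite[Part IV]{g}).

\begin{corollary}\label{c:lattice}
Let $\Gamma$ be a group of automorphisms of $\Phi$ with finite chamber stabilizers and finitely many orbits of chambers. Then $\Gamma$ is semistable at each of its ends, and $\Gamma$ is $m$-connected at infinity if and only if $W$ is.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ab} P. Abramenko and K.S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem{bjorner} A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, \emph{Adv. Math.} 52 (1984), 173--212.

\bibitem{bs} A. Borel and J.-P. Serre, Cohomologie d'immeubles et de groupes $S$-arithm\'etiques, \emph{Topology} 15 (1976), 211--232.

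\bibitem{bmm} N. Brady, J. McCammond and J. Meier, Local-to-asymptotic topology for cocompact $\cat(0)$ complexes, \emph{Topology Appl.} 131 (2003), 177--188.

\bibitem{brouwer} A.E. Brouwer, The complement of a geometric hyperplane in a generalized polygon is usually connected, in \emph{Finite Geometry and Combinatorics}, London Math. Soc. Lecture Note Ser. 191, Cambridge Univ. Press, 1993, 53--57.

\bibitem{clt} P.-E. Caprace, A. Lou\'e and A. Thom, Metric structure in Hecke-induced modules for groups acting on buildings, arXiv:2611.30901.

\bibitem{cmw} I. Castellano, B. Marchionna and T. Weigel, Some invariants of totally disconnected locally compact groups: cohomology and combinatorics, arXiv:2408.15716.

\bibitem{d98} M.W. Davis, The cohomology of a Coxeter group with group ring coefficients, \emph{Duke Math. J.} 91 (1998), 297--314.

\bibitem{dbook} M.W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton Univ. Press, 2008.

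\bibitem{ddjmo} M.W. Davis, J. Dymara, T. Januszkiewicz, J. Meier and B. Okun, Compactly supported cohomology of buildings, \emph{Comment. Math. Helv.} 85 (2010), 551--582.

\bibitem{ddjo} M.W. Davis, J. Dymara, T. Januszkiewicz and B. Okun, Cohomology of Coxeter groups with group ring coefficients: II, \emph{Algebr. Geom. Topol.} 6 (2006), 1289--1318.

\bibitem{dm} M.W. Davis and J. Meier, The topology at infinity of Coxeter groups and buildings, \emph{Comment. Math. Helv.} 77 (2002), 746--766.

\bibitem{dme} M.W. Davis and J. Meier, Erratum to ``The topology at infinity of Coxeter groups and buildings'', \emph{Comment. Math. Helv.} 82 (2007), 235--236.

\bibitem{dymo} J. Dymara and D. Osajda, Boundaries of right-angled hyperbolic buildings, \emph{Fund. Math.} 197 (2007), 123--165; arXiv:math/0610114.

\bibitem{g} R. Geoghegan, \emph{Topological Methods in Group Theory}, Graduate Texts in Math. 243, Springer, 2008.

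\bibitem{hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{vh} A. von Heydebreck, Homotopy properties of certain complexes associated to spherical buildings, \emph{Israel J. Math.} 133 (2003), 369--379.

\bibitem{mihalik} M. Mihalik, Semistability of Artin and Coxeter groups, \emph{J. Pure Appl. Algebra} 111 (1996), 205--211.

\bibitem{ronan} M. Ronan, \emph{Lectures on Buildings}, Academic Press, 1989.

\bibitem{schulz} B. Schulz, Spherical subcomplexes of spherical buildings, \emph{Geom. Topol.} 17 (2013), 531--562.

\bibitem{swartz} E. Swartz, $g$-elements, finite buildings and higher Cohen--Macaulay connectivity, \emph{J. Combin. Theory Ser. A} 113 (2006), 1305--1320.

\end{thebibliography}

\end{document}
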